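\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools, amssymb, amsthm}
\numberwithin{equation}{section}

\newcommand{\MR}{\textit{MR}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\renewcommand{\mid}{\,\vert\,}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
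\title{Sharp Time Regularity for Heat, Schr\"odinger and Wave Equations Governed by Non-Autonomous Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\A(t)\colon V\to V'$ be associated with a symmetric non-autonomous form whose modulus of continuity in time is $\omega$. We determine all $\omega$ for which three classical theorems, known for forms of class $C^1$, survive. Backward uniqueness for $\dot u+\A(t)u=0$ holds for all such forms if and only if $\int_0\mathrm{d}s/\omega(s)=\infty$. The equation $i\dot u=\A(t)u$ always has a unique unitary propagator if and only if
\[
\int_0\Big(s\int_0^s\frac{\omega(r)^2}{r^2}\d r\Big)^{-1/2}\d s=\infty .
\]
The equation $\ddot u+\A(t)u=0$ is always locally well-posed with a finite loss of derivatives if and only if $\omega(s)=O(s\log\frac1s)$. In particular, the theorems of Del Santo--Prizzi and Colombini--Lerner need no regularity of the coefficients in space, and no regularity of the domain. The results apply to non-autonomous Robin boundary conditions.
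\end{abstract}

\section{Introduction}

This article is about the regularity in time that a non-autonomous form must have. Let $V$ and $H$ be separable complex Hilbert spaces, $V$ being densely and continuously embedded in $H$. Let $\fra\colon[0,T]\times V\times V\to\C$ be sesquilinear for each fixed time. Throughout we assume that $\fra$ is \emph{symmetric}, \emph{$V$-bounded} and \emph{coercive}:
\[
\fra(t,u,v)=\overline{\fra(t,v,u)},\qquad
\alpha\norm u_V^2\le\fra(t,u,u)\le M\norm u_V^2,
\]
where $\alpha>0$. Define $\A(t)\in\L(V,V')$ by $\langle\A(t)u,v\rangle=\fra(t,u,v)$, and put $\MR(V,V'):=L^2(0,T;V)\cap H^1(0,T;V')$. The classical theory rests on four results, see \cite{Lio61}, \cite{LM60} and \cite[Chap.~3]{LM72}.

\begin{theorem}[Lions, Lions--Malgrange]\label{thm:Lions}
Suppose that $\fra(.,u,v)\in C^1[0,T]$ for all $u,v\in V$.
\begin{enumerate}
\item[\rm a)] If $f\in L^2(0,T;H)$, the solution $u\in\MR(V,V')$ of $\dot u+\A u=f$, $u(0)=0$, belongs to $H^1(0,T;H)$.
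\item[\rm b)] If $u\in\MR(V,V')$, $\dot u+\A u=0$ and $u(T)=0$, then $u=0$.
\item[\rm c)] For $u_0\in V$ the problem $i\dot u=\A u$, $u(0)=u_0$, has a unique solution in $\MR(V,V')$.
\item[\rm d)] For $u_0\in V$, $u_1\in H$ the problem $\ddot u+\A u=0$, $u(0)=u_0$, $\dot u(0)=u_1$, has a unique solution in $C([0,T];V)\cap C^1([0,T];H)$.
\end{enumerate}
\end{theorem}

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. We call $\fra$ \emph{$\omega$-continuous} if, for some $\dot M>0$,
\[
\norm{\A(t)-\A(s)}_{\L(V,V')}\le\dot M\omega(\abs{t-s})\qquad(s,t\in[0,T]).
\]

\begin{problem}\label{pr}
For which moduli $\omega$ do the assertions of Theorem~\ref{thm:Lions} extend to all $\omega$-continuous forms?
\end{problem}

Below Lipschitz continuity one cannot expect $u(t)\in V$ in c) and d). So in c) we ask for a unitary propagator on $H$, and in d) we allow a finite loss of derivatives.

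For a) this is Lions' problem on maximal regularity. Arendt, Dier, Laasri and Ouhabaz \cite{ADLO14} treat piecewise Lipschitz forms, including non-symmetric ones, by a study of the space
\[
\MR_\fra(J):=\{u\in H^1(J;H)\cap L^2(J;V):\A(.)u(.)\in L^2(J;H)\},
\]
where $J$ is an interval. The critical H\"older exponent is known to be $\frac12$. See \cite{OS10,DZ17,AE16,AO19} for positive results, \cite{Fac17,Nie26} for counterexamples, and the survey \cite{ADF17}.

For b), c) and d) the abstract theory has, to our knowledge, not gone beyond forms with one derivative in time, possibly in the sense of bounded variation. For b) see \cite{AN67,BT73,Ghi86}, and for c) see \cite{Kis64,Sim71,BLP22}. Rougher time dependence has been reached for differential operators on $\R^d$, at the price of regularity in space. Del Santo and Prizzi proved b) under Osgood's condition $\int_0\mathrm ds/\omega(s)=\infty$, first for coefficients of class $C^2$ in $x$ \cite{DP05} and then for Lipschitz ones \cite{DP15}. Slightly less is needed in \cite{DJP15}. Counterexamples are given in \cite{Mil74,Man98,DP05}. For d), Colombini, De Giorgi and Spagnolo \cite{CDS79} discovered the role of log-Lipschitz continuity for coefficients independent of $x$. Colombini and Lerner \cite{CL95} treated coefficients which are log-Lipschitz in $t$ and $x$. The refinements \cite{CM08,CDFM13} keep this assumption in $x$.

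We solve Problem~\ref{pr} for b), c) and d). Put
\[
\omega^*(s):=\Big(s\int_0^s\frac{\omega(r)^2}{r^2}\d r\Big)^{1/2}\in(0,\infty].
\]
The answers are as follows.
\begin{itemize}
\item \emph{Backward uniqueness holds if and only if $\int_0^1\mathrm ds/\omega(s)=\infty$} (Theorems~\ref{thm:BU} and~\ref{thm:opt}). Non-symmetric perturbations of lower order, merely measurable in time, are allowed.
\item \emph{The Schr\"odinger equation is well-posed in $H$, with a unitary propagator, if and only if $\int_0^1\mathrm ds/\omega^*(s)=\infty$} (Theorems~\ref{thm:S} and~\ref{thm:opt}).
\item \emph{The wave equation is locally well-posed with finite loss if and only if $\omega(s)=O(s\log\frac1s)$ as $s\to0$} (Theorems~\ref{thm:W} and~\ref{thm:opt}).
\end{itemize}
Always $\omega^*\ge\omega$. If $\omega(s)/s^\beta$ is non-decreasing near $0$ for some $\beta>\frac12$, then $\omega^*\le C\omega$ there, and the first two conditions coincide. An example is $\omega(s)=s\log\frac1s\log\log\frac1s$. In general all three conditions are different.

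Since the results concern abstract forms, they hold for coefficients which are only bounded and measurable in space, on arbitrary open sets. We do not improve the known results on a). Rather, we use them: the space $\MR_\fra$ supplies the test functions for the Schr\"odinger equation, and the integral inside $\omega^*$ is the one which governs maximal regularity.

The earlier proofs below Lipschitz regularity decompose the solution into spatial frequencies, and spatial smoothness is needed to control the resulting commutators. We decompose in time only. For b) we use a discrete version of the Dirichlet quotient of \cite{AN67,BT73}, with a step size that is halved repeatedly. For c) we work on $L^2(\R;H)$, as in \cite{How74}, and estimate the flux through high time frequencies, much as \cite{CCFS08} does for spatial frequencies in the Euler equations. For d) we mollify the form as in \cite{CDS79}, and we mollify the solution in time on the same scale.

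Section~\ref{sec:forms} collects estimates for the operators $\A(t)$. Sections~\ref{sec:BU}, \ref{sec:S} and~\ref{sec:W} contain the positive results and are independent of each other. Optimality is proved in Section~\ref{sec:opt}, and Section~\ref{sec:appl} is devoted to differential operators. Two elementary facts on H\"older continuous functions are recalled in the appendix.

\section{Forms and associated operators}\label{sec:forms}

Let $\fra$ be $\omega$-continuous. We extend it to $\R$ by $\fra(0,.,.)$ on the left and by $\fra(T,.,.)$ on the right. The part $A(t)$ of $\A(t)$ in $H$ is self-adjoint and positive. By concavity,
\begin{equation}\label{eq:concave}
\min(1,\lambda)\,\omega(s)\le\omega(\lambda s)\le\max(1,\lambda)\,\omega(s)\qquad(\lambda,s>0).
\end{equation}
For integers $j,k\ge0$ we put
\begin{equation}\label{eq:seq}
\omega_k:=\omega(2^{-k}),\quad b_k:=2^{k/2}\omega_k,\quad D_j:=\sum_{k\ge j}b_k^2,\quad z_j:=(2^jD_j)^{-1/2},
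\end{equation}
with $z_j=0$ if $D_j=\infty$. By \eqref{eq:concave} we have $b_{k+1}^2\ge b_k^2/2$, hence $D_j\le3D_{j+1}$, and $D_j$ is comparable to $\int_0^{2^{-j}}\omega(r)^2r^{-2}\d r$. Therefore
\begin{equation}\label{eq:equiv}
\int_0^1\frac{\mathrm ds}{\omega^*(s)}=\infty\iff\sum_jz_j=\infty .
\end{equation}

Our first lemma measures the error made by freezing the form. For $h>0$ let
\[
\norm v_h^2:=\norm v_V^2+h^{-1}\norm v_H^2 .
\]

\begin{lemma}\label{lem:freeze}
Let $0\le\delta\le\alpha/2$, and let $u\in L^2(t,t+h;V)\cap H^1(t,t+h;V')$ satisfy
\[
\abs{\langle\dot u(s)+\A(t)u(s),v\rangle}\le\delta\norm{u(s)}_h\norm v_h\qquad(v\in V)
\]
for a.e.\ $s$. Then $\norm{u(s)-e^{-(s-t)A(t)}u(t)}_H\le C\delta\norm{u(t)}_H$ for $t\le s\le t+h$, where $C$ depends only on $\alpha$.
\end{lemma}
\begin{proof}
Let $w(s):=u(s)-e^{-(s-t)A(t)}u(t)$. Since $\fra(t,v,v)\ge\alpha\norm v_h^2-\frac\alpha h\norm v_H^2$,
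\[
\frac{\mathrm d}{\mathrm ds}\norm u_H^2+\alpha\norm u_h^2\le\frac{2\alpha}h\norm u_H^2,\qquad
\frac{\mathrm d}{\mathrm ds}\norm w_H^2\le\frac{2\alpha}h\norm w_H^2+\frac{\delta^2}{2\alpha}\norm u_h^2 .
\]
The first inequality gives $\alpha\int_t^{t+h}\norm u_h^2\le e^{2\alpha}\norm{u(t)}_H^2$. Now apply Gronwall's lemma to the second.
\end{proof}

Choosing $u(s)=e^{-(s-t)A(t+h)}x$ we find, whenever $\dot M\omega(h)\le\alpha/2$,
\begin{equation}\label{eq:semigroups}
\norm{e^{-rA(t+h)}-e^{-rA(t)}}_{\L(H)}\le C\dot M\omega(h)\qquad(0\le r\le h).
\end{equation}

Next we recall maximal regularity on the line. The result is essentially contained in \cite{DZ17,AE16}; we give the proof in the form we need. We write $L^2(X)$ and $H^s(X)$ for spaces of $X$-valued functions on $\R$, and we put
\[
Y:=H^1(H)\cap H^{1/2}(V),\qquad Z:=L^2(H)+H^{1/2}(V'),\qquad Pv:=\dot v+\A v .
\]

\begin{proposition}\label{prop:MR}
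Assume that $D_0<\infty$.
\begin{enumerate}
\item[\rm a)] Multiplication by $\A$ is bounded from $H^{1/2}(V)$ into $H^{1/2}(V')$.
\item[\rm b)] $P$ is an isomorphism from $Y$ onto $Z$.
\item[\rm c)] $\MR_\fra(\R)=P^{-1}L^2(H)$ is dense in $Y$. For each $t\in\R$ the values $\varphi(t)$, $\varphi\in\MR_\fra(\R)$, are dense in $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\delta_hv:=v(.+h)-v$. By Plancherel's theorem, $\norm v_{H^{s+1/2}}^2$ is comparable to $\norm v_{H^s}^2+\int_0^1\norm{\delta_hv}_{H^s}^2h^{-2}\d h$. Thus a) follows from the identity $\delta_h(\A v)=\A\delta_hv+(\delta_h\A)v(.+h)$. In particular $P\in\L(Y,Z)$.

Let $E:=H^{1/2}(H)\cap L^2(V)$, and let $\mathcal H$ be the Fourier multiplier with symbol $i\operatorname{sgn}\tau$. For $0<\epsilon<\alpha/M$ the form $\langle Pv,(1+\epsilon\mathcal H)w\rangle$ is bounded and coercive on $E$. Hence $P\colon E\to E'$ is an isomorphism; this argument is due to Kaplan \cite{Kap66}. Let $g\in Z\subset E'$ and $v:=P^{-1}g$. Then $P\delta_hv=\delta_hg-(\delta_h\A)v(.+h)$, and so
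\[
\int_0^1\norm{\delta_hv}_E^2\frac{\mathrm dh}{h^2}\le C\int_0^1\big(\norm{\delta_hg}_{E'}^2+\omega(h)^2\norm v_E^2\big)\frac{\mathrm dh}{h^2}\le C\norm g_Z^2 .
\]
This proves b). The first part of c) follows, because $L^2(H)$ is dense in $Z$. For the second, note that $Y$ embeds into $C_b(\R;H)$ and contains $\eta(.)x$ for all $\eta\in C_c^\infty(\R)$ and $x\in V$.
\end{proof}

\section{Backward uniqueness}\label{sec:BU}

Let $\fra$ be $\omega$-continuous. We add a sesquilinear form $\frb(t,.,.)$ on $V$, measurable in $t$ and not necessarily symmetric, such that
\begin{equation}\label{eq:b}
\abs{\frb(t,u,v)}\le M_2\sqrt{\omega(h)}\,\norm u_h\norm v_h\qquad(0<h\le1,\ u,v\in V).
\end{equation}
Since $\omega(h)\ge\omega(1)h$, this holds if $\abs{\frb(t,u,v)}$ is bounded by a multiple of $\norm u_V\norm v_H$, as in \cite{ADLO14}, or of $\norm u_H\norm v_V$, or of $(\norm u_V\norm u_H\norm v_V\norm v_H)^{1/2}$. The form $\fra+\frb$ is $V$-bounded and quasi-coercive. Let $\B(t)\in\L(V,V')$ be associated with $\frb(t,.,.)$.

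\begin{theorem}\label{thm:BU}
Assume that $\int_0^1\mathrm ds/\omega(s)=\infty$. Let $u\in\MR(V,V')$ satisfy
\[
\dot u(t)+\A(t)u(t)+\B(t)u(t)=0\quad\text{a.e.}
\]
If $u(T)=0$, then $u=0$. Moreover, there are $h_0,K>0$, depending only on $\alpha,\dot M,M_2$ and $\omega$, with the following property. If $0\ne u(0)\in V$ and
\[
h_*:=\min\Big(h_0,\frac{\norm{u(0)}_H^2}{2M\norm{u(0)}_V^2}\Big),\qquad\int_\ell^{h_*}\frac{\mathrm ds}{\omega(s)}=8KT,
\]
then $\norm{u(T)}_H\ge8^{-1-T/\ell}\norm{u(0)}_H$.
\end{theorem}

We let $\frb=0$ for $t>T$ and continue $u$ as a solution on $[0,\infty)$. Whenever $u(t)\neq0$ we define\[
r(t,h):=\frac{(e^{-hA(t)}u(t)\mid u(t))_H}{\norm{u(t)}_H^2}.
\]
The proof is based on the following lemma. The point of b) is that the freezing error, which is of size $\sqrt{\omega(h)}$, enters only through its square.

\begin{lemma}\label{lem:step}
There are $h_0,K>0$ such that $h\le h_0$, $u(t)\ne0$ and $r(t,h)\ge\frac14$ imply
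\begin{enumerate}
\item[\rm a)] $\norm{u(t+h)}_H\ge\frac18\norm{u(t)}_H$,
\item[\rm b)] $r(t+h,h)\ge r(t,h)-K\omega(h)$,
\item[\rm c)] $r(t+h,h/2)\ge\frac38$.
\end{enumerate}
\end{lemma}
\begin{proof}
All norms are taken in $H$. We may assume that $x:=u(t)$ has norm $1$. Let $S:=e^{-hA(t)}$ and $r:=(Sx\mid x)$; note that $0\le S\le1$. Write $u(t+h)=Sx+e$. For small $h$, Lemma~\ref{lem:freeze} applies with $\delta=\dot M\omega(h)+M_2\sqrt{\omega(h)}$ and gives $\norm e\le C\sqrt{\omega(h)}\le\frac18$. As $\norm{Sx}\ge r\ge\frac14$, this proves a).

b) Let $\sigma:=\norm{(S-r)x}$. Since $((S-r)x\mid x)=0$,
\[
((S-r)Sx\mid Sx)=((S-r)(S^2-r^2)x\mid x)=((S+r)(S-r)x\mid(S-r)x)\ge r\sigma^2 .
\]
Also $\norm{(S-r)Sx}\le\sigma$ and $\norm{S-r}\le1$. Consequently
\[
((S-r)(Sx+e)\mid Sx+e)\ge r\sigma^2-2\sigma\norm e-\norm e^2\ge-5\norm e^2 .
\]
By a), the Rayleigh quotient of $S$ at $u(t+h)$ is at least $r-320\norm e^2$. By \eqref{eq:semigroups}, replacing $S$ by $e^{-hA(t+h)}$ changes it by at most $C\omega(h)$.

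c) Let $m_p:=(S^px\mid x)$. The spectral theorem and H\"older's inequality show that $m_p^{1/p}$ increases with $p$. Hence the Rayleigh quotient of $S^{1/2}$ at $Sx$ is
\[
m_{5/2}/m_2\ge m_2^{1/4}\ge m_1^{1/2}\ge\tfrac12 .
\]
Replacing $Sx$ by $Sx+e$ and $S^{1/2}$ by $e^{-hA(t+h)/2}$ changes this quotient by at most $C\sqrt{\omega(h)}$. This is at most $\frac18$ if $h_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
If $u(0)=0$, then $u=0$ by forward uniqueness. Let $u(0)\ne0$. Since $r(0,h)\to1$ as $h\to0$, there is $h_*\le h_0$ with $r(0,h_*)\ge\frac12$. If $u(0)\in V$, the number $h_*$ in the statement will do, because $e^{-s}\ge1-s$.

Let $h:=2^{-m}h_*$, and suppose that we have reached a time $t$ with $u(t)\ne0$ and $r(t,h)\ge\frac38$. From there we make $n:=1+\lfloor(8K\omega(h))^{-1}\rfloor$ steps of length $h$. By Lemma~\ref{lem:step} a) and b), at the beginning of each step we have $u\ne0$ and $r(.,h)\ge\frac14$. By c), $r(t+nh,h/2)\ge\frac38$. So we may continue with $m+1$ in place of $m$. By \eqref{eq:concave}, the time covered with step size $h$ is
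\[
nh\ge\frac h{8K\omega(h)}\ge\frac1{8K}\int_{h/2}^h\frac{\mathrm ds}{\omega(s)} .
\]
By Osgood's condition there is $\ell>0$ with $\int_\ell^{h_*}\mathrm ds/\omega(s)=8KT$. Starting at $t=0$ with $m=0$, we thus reach a time $t^*\ge T$ using only steps longer than $\ell$. At most $1+T/\ell$ steps are needed. As $\norm{u(.)}_H$ decreases on $[T,\infty)$, part a) of the lemma gives
\[
\norm{u(T)}_H\ge\norm{u(t^*)}_H\ge8^{-1-T/\ell}\norm{u(0)}_H>0.\qedhere
\]
\end{proof}

\section{The Schr\"odinger equation in $H$}\label{sec:S}

A \emph{weak solution} of $i\dot u=\A u$ on an interval $J$ is a weakly continuous function $u\colon J\to H$ such that
\begin{equation}\label{eq:weak}
(\varphi(t)\mid u(t))_H-(\varphi(s)\mid u(s))_H=\int_s^t(\dot\varphi+i\A\varphi\mid u)_H\d r
\end{equation}
for all $s<t$ in $J$ and all $\varphi\in\MR_\fra((s,t))$. By the product rule, every solution in $\MR(V,V')$ is a weak solution. Weak solutions on adjacent intervals can be joined if they agree at the common end point.

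\begin{theorem}\label{thm:S}
Let $\fra$ be $\omega$-continuous, where
\begin{equation}\label{eq:star}
\int_0^1\frac{\mathrm ds}{\omega^*(s)}=\infty .
\end{equation}
For every interval $J$, every $s\in J$ and every $x\in H$ there is a unique weak solution $u=U(.,s)x$ on $J$ with $u(s)=x$. The operators $U(t,s)$ are unitary, strongly continuous in $(t,s)$, and satisfy $U(t,s)U(s,r)=U(t,r)$. They are the strong limits of the propagators of the bounded operators $A_n(t):=nA(t)(n+A(t))^{-1}$.
\end{theorem}

Note that \eqref{eq:star} implies $D_0<\infty$, so that Proposition~\ref{prop:MR} is available. The main step is the next proposition. It says that the symmetric operator $i\partial_t-\A$ with domain $\MR_\fra(\R)$ is essentially self-adjoint in $L^2(H)$.

\begin{proposition}\label{prop:esa}
Assume \eqref{eq:star}. Let $u,f\in L^2(H)$ satisfy
\begin{equation}\label{eq:adj}
\int_\R(\dot\varphi+i\A\varphi\mid u)_H\d t=-\int_\R(\varphi\mid f)_H\d t\qquad(\varphi\in\MR_\fra(\R)).
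\end{equation}
Then $\Re\int_\R(u\mid f)_H\d t=0$.
\end{proposition}

Condition \eqref{eq:star} enters through a lemma on the sequences \eqref{eq:seq}.

\begin{lemma}\label{lem:seq}
Assume \eqref{eq:star}. If $y_k\ge0$ and $\sum_ky_k^2<\infty$, then
\[
\liminf_{j\to\infty}\,2^{j/2}y_j\sum_{k\ge j}b_ky_k=0 .
\]
\end{lemma}
\begin{proof}
If $b_j^2<D_j/4$, then $D_{j+1}>\frac34D_j$, so $z_{j+1}\le\sqrt{2/3}\,z_j$. Otherwise $z_{j+1}\le2z_j\le4z_jb_jD_j^{-1/2}=4\omega_j/D_j$. In both cases $z_{j+1}\le\sqrt{2/3}\,z_j+4\omega_j/D_j$. So \eqref{eq:equiv} implies $\sum_j\omega_j/D_j=\infty$.

Let $G_j:=\sum_{k\ge j}b_ky_k$. Hardy's inequality \cite[Theorem~332]{HLP52} states that
\[
\sum_n\lambda_n\Big(\frac{\lambda_1x_1+\dots+\lambda_nx_n}{\lambda_1+\dots+\lambda_n}\Big)^2\le4\sum_n\lambda_nx_n^2\qquad(\lambda_n>0,\ x_n\ge0).
\]
Apply it to finite sections of $\lambda_k=b_k^2$, $x_k=y_k/b_k$, taken in reverse order. By Fatou's lemma, $\sum_j(b_jG_j/D_j)^2\le4\sum_ky_k^2$. Hence
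\[
\sum_j\frac{\omega_j}{D_j}\,2^{j/2}y_jG_j=\sum_jy_j\frac{b_jG_j}{D_j}<\infty,
\]
and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:esa}]
1) We show that $u\in H^{-1/2}(V)$. Let $g\in H^{1/2}(H)$ and $\varphi:=P^{-1}g\in\MR_\fra(\R)$. Since $ig=(\dot\varphi+i\A\varphi)+(i-1)\dot\varphi$, we obtain from \eqref{eq:adj} and Proposition~\ref{prop:MR} b) that
\[
\Big|\int_\R(g\mid u)_H\d t\Big|\le(\norm f_{L^2(H)}+2\norm u_{L^2(H)})\norm\varphi_{H^1(H)}\le C\norm g_{H^{1/2}(V')} .
\]
Such $g$ are dense in $H^{1/2}(V')$, which proves the claim. We denote the duality between $H^{1/2}(V')$ and $H^{-1/2}(V)$ by $\langle.,.\rangle$. By Proposition~\ref{prop:MR} a) and c),
\begin{equation}\label{eq:adjY}
\int_\R(\dot\varphi\mid u)_H\d t+i\langle\A\varphi,u\rangle=-\int_\R(\varphi\mid f)_H\d t\qquad(\varphi\in Y).
\end{equation}

2) Let $\chi\in C_c^\infty(-\frac14,\frac14)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac18,\frac18]$. Let $S_k$ and $\Pi_k$ be the Fourier multipliers in time with symbols $\chi(2^{-k}\tau)$ and $1_{[-2^k,2^k]}(\tau)$. Then $S_k$ is the convolution with $2^k\check\chi(2^kh)$, and $\omega(\abs h)\le(1+2^k\abs h)\omega_k$. Therefore
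\begin{equation}\label{eq:comm}
\norm{(\A S_k-S_k\A)v}_{L^2(V')}\le C\omega_k\norm v_{L^2(V)} .
\end{equation}
By 1), the numbers $y_k:=2^{-k/2}\norm{\Pi_ku}_{L^2(V)}$, $k\ge0$, are square summable, and $S_ju\in Y$. Take $\varphi=S_ju$ in \eqref{eq:adjY}. The first term is purely imaginary by Plancherel's theorem. Hence
\[
\Re\int_\R(S_ju\mid f)_H\d t=\Im\langle\A S_ju,u\rangle .
\]

3) Let $w:=\Pi_ju$ and $u_k:=(\Pi_k-\Pi_{k-1})u$. Then $S_ju=S_jw$, and $u=w+\sum_{k>j}u_k$ in $H^{-1/2}(V)$. Since $\fra$ is symmetric,
\[
2i\Im\langle\A S_jw,w\rangle=\langle(\A S_j-S_j\A)w,w\rangle .
\]
For $k>j$ we have $S_kS_j=S_j$ and $S_ku_k=0$, and thus
\[
\langle\A S_jw,u_k\rangle=\langle(\A S_k-S_k\A)S_jw,u_k\rangle .
\]
Now \eqref{eq:comm} yields
\[
\Big|\Re\int_\R(S_ju\mid f)_H\d t\Big|\le C\,2^{j/2}y_j\sum_{k\ge j}b_ky_k .
\]
The left-hand side converges to $\abs{\Re\int_\R(u\mid f)_H\d t}$. Lemma~\ref{lem:seq} completes the proof.
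\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S}]
\emph{Uniqueness.} Let $u$ be a weak solution on an open interval $J$, and let $\eta\in C_c^\infty(J)$ be real. Testing \eqref{eq:weak} with $\eta\varphi$ shows that $\eta u$ satisfies \eqref{eq:adj} with $f=\dot\eta u$. Hence $\int\eta\dot\eta\norm u_H^2\d t=0$. Every real test function is a difference of two such $\eta^2$, so $\norm{u(.)}_H$ is constant a.e.\ on $J$.

Now let $u$ be a weak solution on $[s,t]$ with $u(s)=0$. Its extension by zero is a weak solution on $(-\infty,t)$. Thus $u=0$ a.e., and everywhere by weak continuity. The same argument applies to the left of $s$.

\emph{Existence.} The operators $A_n(t)$ are bounded and self-adjoint, and they are norm continuous in $t$ by the resolvent identity. Let $u_n$ solve $i\dot u_n=A_nu_n$, $u_n(s)=x$. Then $\norm{u_n(t)}_H=\norm x_H$, and \eqref{eq:weak} holds for $u_n$ with $A_n$ in place of $\A$. For each test function, $A_n\varphi\to\A\varphi$ in $L^2$ by dominated convergence.

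Pass to a subsequence which converges weakly$^*$ in $L^\infty(\R;H)$. Then $(\varphi(t)\mid u_n(t))_H$ converges for all $t$ and all $\varphi\in\MR_\fra(\R)$. By Proposition~\ref{prop:MR} c), $u_n(t)$ converges weakly to some $u(t)$ for every $t$. The limit satisfies \eqref{eq:weak} and $\norm{u(t)}_H\le\norm x_H$. It is weakly continuous, since $(\varphi\mid u)_H$ is continuous for all $\varphi\in\MR_\fra(\R)$.

We have obtained contractions $U(t,s)$. Uniqueness gives $U(t,s)U(s,r)=U(t,r)$. In particular $U(s,t)U(t,s)=I$, so $U(t,s)$ is unitary. As norms are preserved, weak continuity and weak convergence improve to strong ones, and the whole sequence $(u_n)$ converges. Joint continuity follows from $U(t,s)=U(t,0)U(s,0)^*$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:BU} (its first assertion) and~\ref{thm:S} extend to piecewise $\omega$-continuous forms, by applying them on each subinterval. They also extend to quasi-coercive forms, on replacing $u(t)$ by $e^{-\mu t}u(t)$ or $e^{-i\mu t}u(t)$.
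\end{remark}

\section{The wave equation}\label{sec:W}

We consider the problem
\begin{equation}\label{eq:wave}
\ddot u(t)+\A(t)u(t)=0,\qquad u(0)=u_0\in V,\quad\dot u(0)=u_1\in H,
\end{equation}
where $\A$ is H\"older continuous of every order less than $1$. A \emph{solution} is a function $u\in C^1([0,T];V')$ with $u(0)=u_0$ whose primitive $w(t):=\int_0^tu(s)\d s$ is H\"older continuous, of some positive order, with values in $V$, and which satisfies
\[
\dot u(t)=u_1-\int_0^t\A(s)\d w(s)\qquad(t\in[0,T]).
\]
The Riemann--Stieltjes integral exists by Lemma~\ref{lem:young}. For $u\in L^2(0,T;V)$ this is the usual notion of solution. For $\abs s\le1$ let $V_s:=[V',V]_{(1+s)/2}$, so that $V_1=V$ and $V_0=H$.

\begin{theorem}\label{thm:W}
Let $\fra$ be $\omega$-continuous, where $\omega(s)=s\log(e/s)$ for $0<s\le1$. Then \eqref{eq:wave} has at most one solution. There is $\kappa>0$, depending only on $\alpha$ and $M$, such that a solution exists if $\kappa\dot MT<\frac12$. For $\kappa\dot MT<\theta\le\frac12$ it belongs to $C([0,T];V_{1-\theta})\cap C^1([0,T];V_{-\theta})$, and
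\[
\norm{u(t)}_{V_{1-\theta}}+\norm{\dot u(t)}_{V_{-\theta}}\le C\big(\norm{u_0}_V+\norm{u_1}_H\big).
\]
\end{theorem}

Let $N_0:=\norm{u_0}_V+\norm{u_1}_H$. For $t<0$ we continue a solution $u$ by the finite energy solution of $\ddot u+\A(0)u=0$ with the same data, and we continue $w$ accordingly. Fix $0\le\rho\in C_c^\infty(0,1)$ with integral $1$, and let $\rho_h(s):=h^{-1}\rho(s/h)$. We write $y_h:=\rho_h*y$. Note that $y_h(t)$ involves only the values of $y$ on $[t-h,t]$.

\begin{lemma}\label{lem:apriori}
Let $0\le\theta_0<\theta_1<1$. There are $\kappa,C>0$, depending only on $\alpha,M$ and $\theta_1$, with the following property. Let $\theta(t):=\theta_0+\kappa\dot M\max(t,0)$ and assume $\theta(T)\le\theta_1$. If $u$ is a solution with $w\in C^{1-\theta_0}([0,T];V)$, then for $t\le T$
\begin{align}
\norm{w(t)-w(t-h)}_V&\le CN_0h^{1-\theta(t)}&&(0<h\le1),\label{eq:ap1}\\
\norm{u_h(t)}_V+\norm{\dot u_h(t)}_H&\le CN_0h^{-\theta(t)}&&(0<h\le1/e).\label{eq:ap2}
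\end{align}
\end{lemma}
\begin{proof}
The constants $C$ below do not depend on $\kappa$. By hypothesis,
\[
N:=\sup\big\{h^{\theta(t)-1}\norm{w(t)-w(t-h)}_V:t\le T,\ 0<h\le1\big\}<\infty .
\]
Let $h\le1/e$. We have $u_h=\dot\rho_h*w$, and $\dot\rho_h$, $\ddot\rho_h$ have integral $0$. So $u_h$ is smooth with values in $V$, and
\[
\norm{u_h(t)}_V+h\norm{\dot u_h(t)}_V\le CNh^{-\theta(t)} .
\]
In the same way $\norm{\dot\A_h(t)}\le C\dot M\log(e/h)$. Mollifying the equation gives $\ddot u_h+\A_hu_h=R_h$, where
\[
R_h(t)=\int_{t-h}^tg(s)\d w(s),\qquad g(s):=\rho_h(t-s)\big(\A_h(t)-\A(s)\big).
\]
Here $g(t-h)=0$ and $\norm{g(s)-g(s')}\le C\dot Mh^{-1}\omega(\abs{s-s'})$. Since $\theta$ is non-decreasing, Lemma~\ref{lem:young} yields
\begin{align*}
\norm{R_h(t)}_{V'}&\le C\dot MN\sum_{m\ge1}\log(2^me/h)\,(2^{-m}h)^{1-\theta(t)}\\
&\le C\dot MN\log(e/h)\,h^{1-\theta(t)} .
\end{align*}
Consider $E_h:=\norm{\dot u_h}_H^2+\langle\A_hu_h,u_h\rangle$. For $t\le0$ we have $E_h(t)\le CN_0^2$. For $t>0$,
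\[
\dot E_h=\langle\dot\A_hu_h,u_h\rangle+2\Re\langle R_h,\dot u_h\rangle\le C\dot MN^2\log(e/h)\,h^{-2\theta(t)}\le\frac{CN^2}\kappa\frac{\mathrm d}{\mathrm dt}h^{-2\theta(t)} .
\]
Integrating and using coerciveness, we obtain
\begin{equation}\label{eq:ap3}
\norm{u_h(s)}_V+\norm{\dot u_h(s)}_H\le C(N_0+\kappa^{-1/2}N)h^{-\theta(t)}\qquad(s\le t\le T).
\end{equation}
Since $\dot w_h=u_h$, Lemma~\ref{lem:holder} with $y=w$ and $X=V$ gives $N\le C(N_0+\kappa^{-1/2}N)$. For large $\kappa$ we conclude that $N\le CN_0$. This is \eqref{eq:ap1}, and \eqref{eq:ap2} follows from \eqref{eq:ap3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
\emph{Uniqueness.} Let $u_0=u_1=0$ and $w\in C^\beta([0,T];V)$ with $0<\beta\le1$. Lemma~\ref{lem:apriori} with $\theta_0=1-\beta$ and $\theta_1=1-\beta/2$ shows that $w$ vanishes on an initial interval. Its length depends only on $\alpha,M,\dot M$ and $\beta$. Repeating the argument gives $w=0$.

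\emph{Existence.} Let $\kappa$ correspond to $\theta_0=0$, $\theta_1=\frac12$, and put $\theta':=\kappa\dot MT<\frac12$. The operators $\A_\epsilon=\rho_\epsilon*\A$ are smooth in $t$, have the same constants $\alpha,M,\dot M$, and converge uniformly to $\A$. Let $u^\epsilon$ be the corresponding solutions from Theorem~\ref{thm:Lions} d). Their primitives $w^\epsilon$ are Lipschitz continuous in $V$, so they satisfy \eqref{eq:ap1} and \eqref{eq:ap2} uniformly in $\epsilon$.

Along a sequence $\epsilon\to0$ we have $w^\epsilon(t)\rightharpoonup w(t)$ in $V$ for all $t$. By Lemma~\ref{lem:young}, the dyadic Riemann sums of $\int_0^t\A_\epsilon\d w^\epsilon$ converge uniformly in $\epsilon$. Hence $\dot u^\epsilon(t)$ is bounded and converges weakly in $V'$ to the continuous function $u_1-\int_0^t\A\d w$. It follows that $u:=\dot w$ is a solution. It inherits \eqref{eq:ap1} and \eqref{eq:ap2}.

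\emph{Regularity.} Lemma~\ref{lem:holder} with $y=u$ and $X=H$ gives $\norm{u(t)-u_h(t)}_H\le CN_0h^{1-\theta'}$. The equation and Lemma~\ref{lem:young} give $\norm{\dot u(t)-\dot u_h(t)}_{V'}\le CN_0h^{1-\theta'}$. Together with \eqref{eq:ap2} this says that $u(t)$ is bounded by $CN_0$ in the real interpolation space $(H,V)_{1-\theta',\infty}$, and $\dot u(t)$ in $(V',H)_{1-\theta',\infty}$. For every $\theta\in(\theta',\frac12]$ these spaces embed into $V_{1-\theta}$ and $V_{-\theta}$, respectively. Continuity follows by interpolation with $u\in C^1([0,T];V')$.
\end{proof}

\section{Optimality of the conditions}\label{sec:opt}

\begin{theorem}\label{thm:opt}
Let $\omega$ be a modulus and $T>0$. In each of the following cases there are spaces $V,H$ and a symmetric, $V$-bounded, coercive and $\omega$-continuous form with the stated property.
\begin{enumerate}
\item[\rm a)] If $\int_0^1\mathrm ds/\omega(s)<\infty$, then $\dot u+\A u=0$ has a solution $u\in\MR(V,V')$ with $u(0)\ne0$ and $u(T)=0$.
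\item[\rm b)] If $\int_0^1\mathrm ds/\omega^*(s)<\infty$, then $i\dot u=\A u$ has a weak solution $u\in C^1([0,T);V)$ with $\norm{u(t)}_H=1$ for $t<T$ and $u(T)=0$.
\item[\rm c)] If $\limsup_{s\to0}\omega(s)/(s\log\frac1s)=\infty$, then for some $u_0\in V$, $u_1\in H$ problem \eqref{eq:wave} has no solution on any interval $[0,T']$, $T'>0$.
\end{enumerate}
\end{theorem}

Part a) follows the scheme of \cite{Mil74,DP05}, and c) is the parametric resonance of \cite{CDS79}. We include them to cover every modulus.

In all cases $H$ is an $\ell^2$-space, $\Lambda\ge1$ is a diagonal operator, and $V=D(\Lambda^{1/2})$ with norm $\norm{\Lambda^{1/2}.}_H$. Fix a smooth function $\vartheta$ with $\vartheta=0$ on $(-\infty,\frac14]$ and $\vartheta=\frac\pi2$ on $[\frac34,\infty)$. Given summable numbers $r_n>0$, we consider consecutive intervals $I_n=[t_n,t_{n+1}]$ of length $r_n$ with $t_n\uparrow T$, and put
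\[
\sigma_n(t):=\vartheta((t-t_n)/r_n).
\]
In a) and b) we take $\A=\Lambda+\sum_nB_n$, where $B_n$ is symmetric, vanishes outside $I_n$, and satisfies
\begin{equation}\label{eq:Bn}
\norm{B_n(t+h)-B_n(t)}_{\L(V,V')}\le C\omega(h)\qquad(h>0)
\end{equation}
with $C$ independent of $n$. Then $\A$ is $\omega$-continuous and $\norm{B_n(t)}\le C\omega(r_n)$. Thus $\A$ is coercive and all $I_n$ lie in $(0,T)$, provided that $\sum r_n$ is small enough.

\begin{proof}[Proof of {\rm a)}]
Let $\lambda_1$ be large, and define $r_n$, $\lambda_{n+1}$ by
\[
\lambda_nr_n\omega(r_n)=1,\qquad\lambda_{n+1}=\lambda_n+1/r_n=\lambda_n(1+\omega(r_n)).
\]
If $r_n\in(s/2,s]$, then $1\le\lambda_ns\omega(s)\le4$ and $\lambda_{n+1}\ge\lambda_n(1+\omega(s)/2)$. So there are at most $C/\omega(s)$ such indices. Summing over dyadic $s$ gives $\sum_nr_n\le C\int_0^{2r_1}\mathrm ds/\omega(s)$, which is small.

Let $\Lambda e_n=\lambda_ne_n$. On $I_n$ put $\sigma=\sigma_n$ and
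\[
p:=\cos\sigma\,e_n+\sin\sigma\,e_{n+1},\qquad q:=-\sin\sigma\,e_n+\cos\sigma\,e_{n+1},
\]
\[
B_nx:=-(\dot\sigma+r_n^{-1}\sin\sigma\cos\sigma)\big((x\mid p)_H\,q+(x\mid q)_H\,p\big).
\]
Let $p:=e_1$ before $t_1$. We have $\norm{\dot B_n}_{\L(V,V')}\le C/(\lambda_nr_n^2)=C\omega(r_n)/r_n$, and \eqref{eq:Bn} follows from \eqref{eq:concave}. Since $\dot p=\dot\sigma q$ and $(\Lambda p\mid q)_H=r_n^{-1}\sin\sigma\cos\sigma$, the function
\[
u(t):=\exp\Big(-\int_0^t\norm{p(s)}_V^2\d s\Big)p(t)
\]
solves $\dot u+\A u=0$. It satisfies $\int_0^T\norm u_V^2\d t\le\frac12$, so $u\in\MR(V,V')$. Finally $u(T)=0$, because $\sum_n\lambda_nr_n=\infty$.
\end{proof}

\begin{proof}[Proof of {\rm b)}]
1) We claim that for each $j\ge0$ there are numbers $c_k\ge0$, $k>j$, only finitely many of them non-zero, such that
\begin{equation}\label{eq:ck}
\sum_kc_k^2\min(1,2^kh)^2\le2\omega(h)^2\quad(h>0),\qquad
\Sigma:=\sum_k2^kc_k^2\ge c\min(D_j,1),
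\end{equation}
with an absolute constant $c>0$.

The function $f(x):=\omega(\sqrt x)^2$ is non-decreasing and $f(x)/x$ is non-increasing. So its least concave majorant $F$ satisfies $f\le F\le2f$. Let $p_j:=0$. For $k>j$ let $p_k$ be the right derivative of $F$ at $4^{-k}$, and let $c_k^2:=4^{-k}(p_k-p_{k-1})$. Then $G(x):=\sum_kc_k^2\min(1,4^kx)$ has slope $p_k$ on $(4^{-k-1},4^{-k})$ and is constant after $4^{-j-1}$. Hence $G\le F$ everywhere, and $G(x)\ge F(4x)/4\ge f(x)/4$ for $x\le4^{-j-1}$. This gives the first inequality in \eqref{eq:ck}, as well as
\[
2\sum_k2^kc_k^2=\int_0^\infty G(h^2)\frac{\mathrm dh}{h^2}\ge\frac14\int_0^{2^{-j-1}}\frac{\omega(h)^2}{h^2}\d h\ge c'D_j .
\]
Keeping sufficiently many terms proves the claim.

2) Let $r_j:=\max(z_j,2^{-j/2})$ for $j\ge j_0$, with $j_0$ large. These numbers are summable by \eqref{eq:equiv}, and $\min(D_j,1)=2^{-j}r_j^{-2}$. Let $H$ have the orthonormal basis consisting of $e_*$ and $e_{jk}$, $j_0\le j<k$, and put
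\[
\Lambda e_*=2^{j_0}e_*,\qquad\Lambda e_{jk}=2^ke_{jk}.
\]
Let $H_k$ be the eigenspace for $2^k$. With $c_k$ and $\Sigma$ from 1), define the unit vector $\phi_j:=\Sigma^{-1/2}\sum_{k>j}2^{k/2}c_ke_{jk}$. For a unit vector $\psi_j\in H_j$, to be chosen below, let
\[
B_j(t):=\dot\sigma_j(t)\,e^{-it\Lambda}G_je^{it\Lambda},\qquad G_jx:=i\big((x\mid\psi_j)_H\phi_j-(x\mid\phi_j)_H\psi_j\big).
\]
We check \eqref{eq:Bn}. The operator $x\mapsto(x\mid b)_Ha$ has norm $\norm a_{V'}\norm b_{V'}$ in $\L(V,V')$, and $\norm{\psi_j}_{V'}=2^{-j/2}$. By \eqref{eq:ck},
\[
\norm{e^{-ih\Lambda}\phi_j-\phi_j}_{V'}+\min(1,2^jh)\norm{\phi_j}_{V'}\le C\Sigma^{-1/2}\omega(h)\le C2^{j/2}r_j\omega(h).
\]
Moreover $\abs{\dot\sigma_j}\le C/r_j$. As $r_j\ge2^{-j}$, the increments of $r_j\dot\sigma_j(t)$ and of $e^{-it2^j}$ over a time $h$ are at most $C\min(1,2^jh)$. Combining these bounds gives \eqref{eq:Bn}.

3) Put $u(t)=e^{-it\Lambda}v(t)$ with $v=e_*$ before $t_{j_0}$. On $I_j$ the equation $i\dot u=\A u$ reads
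\[
\dot v=\dot\sigma_j\big((v\mid\psi_j)_H\phi_j-(v\mid\phi_j)_H\psi_j\big).
\]
This is a quarter turn which takes $\psi_j$ to $\phi_j$ and fixes the orthogonal complement of these two vectors. Suppose that $v(t_j)$ lies in $\bigoplus_{k\ge j}H_k$ and is a finite combination of $e_*$ and the $e_{lk}$ with $l<j$. Then $v(t_j)\perp\phi_j$. Choose $\psi_j$ such that the $H_j$-component of $v(t_j)$ is a multiple of $\psi_j$. Then $v(t)\in\bigoplus_{k\ge j}H_k$ on $I_j$, and $v(t_{j+1})$ has the assumed form with $j+1$ in place of $j$.

Thus $\norm{u(t)}_H=1$ for $t<T$, and $u(t)\rightharpoonup0$ as $t\uparrow T$. With $u(T):=0$, the identity \eqref{eq:weak} extends to $t=T$ by continuity.
\end{proof}

\begin{proof}[Proof of {\rm c)}]
Choose $\lambda_n\ge2^n$ such that $\epsilon_n:=\min(\omega(1/\lambda_n),\lambda_n^{-1}\log^2\lambda_n)$ satisfies $\epsilon_n\le\frac1{10}$ and $\epsilon_n\lambda_n/\log\lambda_n\to\infty$. Let $\Lambda e_n=\lambda_n^2e_n$ and
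\[
\A(t)e_n:=\lambda_n^2\big(1-4\epsilon_n\sin2\lambda_nt-4\epsilon_n^2\sin^4\lambda_nt\big)e_n .
\]
The increments of the bracket are at most $C\epsilon_n\min(1,\lambda_nh)$. So $\A$ is $\omega$-continuous, H\"older continuous of every order less than $1$, and coercive. Let $u_0=0$ and $u_1=\sum_n\lambda_n^{-1}e_n$. The $n$-th coordinate of a solution satisfies a scalar differential equation, whose solution is
\[
\lambda_n^{-2}\sin(\lambda_nt)\exp\big(\epsilon_n(\lambda_nt-\tfrac12\sin2\lambda_nt)\big).
\]
Its supremum over $[0,T']$ grows faster than every power of $\lambda_n$. This is incompatible with $u\in C([0,T'];V')$.
\end{proof}

\begin{remark}
Osgood's condition does not imply \eqref{eq:star}. Let $s_n\downarrow0$, let $\omega(s_n)=\sqrt{s_n}$, and let $\omega$ be affine in between. Then $\omega(s)\le\sqrt{s_{n+1}}+s/\sqrt{s_n}$ on $[s_{n+1},s_n]$. So $\int_{s_{n+1}}^{s_n}\mathrm ds/\omega(s)\ge1$ if $s_{n+1}$ is chosen small enough. On the other hand $\int_0^{s_n}\omega(r)^2r^{-2}\d r\ge1$ for all $n$, whence $\omega^*\equiv\infty$.
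\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Elliptic operators with measurable coefficients}

Let $\Omega\subset\R^d$ be any open set and $H=L^2(\Omega)$. Let $V$ be a closed subspace of $H^1(\Omega)$ containing $H^1_0(\Omega)$. Let $a(t,x)$ be a measurable, bounded and uniformly positive definite Hermitian matrix with
\[
\abs{a(t,x)-a(s,x)}\le\dot M\omega(\abs{t-s})\quad\text{for a.e.\ }x\in\Omega .
\]
Then the form
\[
\fra(t,u,v)=\int_\Omega a(t,x)\nabla u\cdot\overline{\nabla v}\d x+\int_\Omega u\overline v\d x
\]
is $\omega$-continuous, and Theorems~\ref{thm:BU}, \ref{thm:S} and~\ref{thm:W} apply under their respective conditions on $\omega$. This covers Dirichlet, Neumann and mixed boundary conditions. In Theorem~\ref{thm:BU} we may add arbitrary terms of order one and zero with bounded measurable coefficients.

For $\Omega=\R^d$ we have $V_s=H^s(\R^d)$. Thus, if $a$ is log-Lipschitz in $t$ and merely bounded in $x$, finite energy data give a solution of the wave equation in $H^{1-\theta}\times H^{-\theta}$ for a time proportional to $\theta$.

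\subsection{Non-autonomous Robin boundary conditions}

Let $\Omega$ be a bounded Lipschitz domain with boundary $\Gamma$, let $V=H^1(\Omega)$, and let $a$ be as above. For $\beta\in L^\infty((0,T)\times\Gamma)$ put $\frb(t,u,v):=\int_\Gamma\beta(t,.)u\overline v\d\sigma$. The trace inequality $\norm u_{L^2(\Gamma)}^2\le C\norm u_V\norm u_H$ shows that \eqref{eq:b} holds. Hence, if $\omega$ satisfies Osgood's condition, the problem
\[
\dot u-\operatorname{div}(a\nabla u)=0\ \text{ in }\Omega,\qquad a\nabla u\cdot\nu+\beta u=0\ \text{ on }\Gamma
\]
has backward uniqueness without any continuity assumption on $\beta$.

For real $a$, the same is true for real solutions in $\MR(V,V')$ of
\[
\dot u-\operatorname{div}(a\nabla u)=F(t,x,u,\nabla u),\qquad a\nabla u\cdot\nu+g(t,x,u)=0,
\]
where $F$ and $g$ are measurable in $(t,x)$ and uniformly Lipschitz in the other variables. Indeed, the difference of two solutions solves a linear problem with bounded coefficients of lower order.

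If $\beta\ge0$ is $\omega$-continuous with values in $L^\infty(\Gamma)$, we may include $\frb$ in $\fra$. Then Theorems~\ref{thm:S} and~\ref{thm:W} apply to Robin conditions as well.

\subsection{Loss of mass on the circle}

When Osgood's condition fails, the phenomenon of Theorem~\ref{thm:opt} b) occurs already for a scalar operator in one dimension.

\begin{proposition}
Let $\int_0^1\mathrm ds/\omega(s)<\infty$. There is a real function $a\ge\frac12$ on $[0,T]\times\R/2\pi\mathbb Z$, Lipschitz in $x$ and $\omega$-continuous in $t$, such that $i\dot u=-\partial_x(a\partial_xu)$ has a weak solution with $\norm{u(t)}_{L^2}=1$ for $t<T$ and $u(T)=0$.
\end{proposition}
\begin{proof}
We normalise the measure on the circle. Replacing $\omega(s)$ by $\min(\omega(s),\sqrt s)$, we may assume that $\omega(s)\le\sqrt s$. For $j\ge j_0$ let $k:=2^j$ and $r_j:=(k^2\omega(k^{-2}))^{-1}$. These numbers are summable. Let $I_j$ and $\sigma=\sigma_j$ be as in Section~\ref{sec:opt}. On $I_j$ put
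\[
a:=1+2\beta(t)\cos(kx-3k^2t),\qquad\beta:=\dot\sigma/(2k^2),
\]
and let $a:=1$ elsewhere. Then $\abs{a-1}+k^{-1}\abs{\partial_xa}+k^{-2}\abs{\partial_ta}\le C\omega(k^{-2})$ on $I_j$. So $a$ has the stated properties if $j_0$ is large.

Let $\mathcal S:=i\partial_t+\partial_xa\partial_x$, $E_m:=e^{i(mx-m^2t)}$ and $G:=e^{i(3kx-7k^2t)}$. A direct computation gives
\[
\mathcal S(\cos\sigma\,E_k-i\sin\sigma\,E_{2k})=3i\dot\sigma\sin\sigma\,G,\qquad(i\partial_t+\partial_x^2)G=-2k^2G .
\]
Hence the function defined on $I_j$ by
\[
\zeta:=(-i)^j\big(\cos\sigma\,E_k-i\sin\sigma\,E_{2k}+3i\beta\sin\sigma\,G\big)
\]
satisfies $\norm{\mathcal S\zeta}_{L^2}\le Ck^{-2}r_j^{-2}$. Thus $\int_{I_j}\norm{\mathcal S\zeta}_{L^2}\d t\le C\omega(k^{-2})\le C2^{-j}$. The pieces fit together smoothly, and $\zeta(t)\rightharpoonup0$, $\norm{\zeta(t)}_{L^2}\to1$ as $t\uparrow T$.

On $[0,T)$ the coefficient is smooth, so there is a unitary propagator $U$. Testing \eqref{eq:weak} with $\zeta$ gives
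\[
\norm{U(0,t)\zeta(t)-U(0,s)\zeta(s)}_{L^2}\le\int_s^t\norm{\mathcal S\zeta}_{L^2}\d r .
\]
So $U(0,t)\zeta(t)$ converges to a unit vector $u_0$ as $t\uparrow T$. The solution $u(t):=U(t,0)u_0$ satisfies $\norm{u(t)-\zeta(t)}_{L^2}\to0$, and therefore $u(t)\rightharpoonup0$.
\end{proof}

\section{Appendix: H\"older continuous functions of one variable}

The first lemma goes back to Young \cite{You36}.

\begin{lemma}\label{lem:young}
Let $g\colon[a,a+h]\to\L(V,V')$ and $w\colon[a,a+h]\to V$ be H\"older continuous, with exponents whose sum exceeds $1$. Then the Riemann--Stieltjes integral $\int g\d w$ exists in $V'$. Let $\Sigma_n$ be the left-point Riemann sum for the partition into $2^n$ equal intervals. Let $\mu_g(r)$ and $\mu_w(r)$ be the suprema of the norms of the increments of $g$ and $w$ over intervals of length $r$. Then
\[
\norm[\Big]{\int_a^{a+h}g\d w-\Sigma_n}_{V'}\le\sum_{m>n}2^{m-1}\mu_g(2^{-m}h)\,\mu_w(2^{-m}h)\qquad(n\ge0).
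\]
\end{lemma}
\begin{proof}
Existence is Young's theorem. Bisecting an interval $[c,d]$ at its midpoint $e$ changes the sum by $(g(e)-g(c))(w(d)-w(e))$. The difference $\Sigma_m-\Sigma_{m-1}$ consists of $2^{m-1}$ such terms.
\end{proof}

In the second lemma $y_h=\rho_h*y$ is as in Section~\ref{sec:W}.

\begin{lemma}\label{lem:holder}
Let $X$ be $V$ or $H$, and let $0\le\theta\le\theta_1<1$. Let $y\colon(-\infty,t]\to V'$ be continuous. Assume that $y_h$ is of class $C^1$ with values in $X$ and that $\norm{\dot y_h(s)}_X\le Bh^{-\theta}$ for $s\le t$ and $h\le1/e$. Then, for $s\le t$,
\begin{align*}
\norm{y(s)-y_h(s)}_X&\le CBh^{1-\theta}&&(h\le1/e),\\
\norm{y(s)-y(s-h)}_X&\le CBh^{1-\theta}&&(h\le1),
\end{align*}
where $C$ depends only on $\theta_1$.
\end{lemma}
\begin{proof}
Since convolutions commute,
\[
y_h-y_{h/2}=(y_h-\rho_{h/2}*y_h)+(\rho_h*y_{h/2}-y_{h/2}).
\]
The norm of the right-hand side in $X$ is at most $3Bh^{1-\theta}$. Summing over $h,h/2,h/4,\dots$ gives the first estimate. For the second, compare $y$ with $y_{h/e}$ at the points $s$ and $s-h$.
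\end{proof}

\end{document}
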